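\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\tr}{\mr{tr}\,}
\newcommand{\ad}{\mr{ad}\,}
\newcommand{\co}{\frk{co}}
\newcommand{\str}{\frk{str}}
\newcommand{\der}{\frk{der}}
\newcommand{\Co}{\mr{Co}}
\newcommand{\Str}{\mr{Str}}
\newcommand{\Par}{\mr{Par}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\usepackage{hyperref}
\begin{document}

\title[Poisson realizations over Kepler cones]{The Poisson Realizations of Conformal Algebras over Kepler Cones and the Classification of Magnetic Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

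\begin{abstract}
Let $V$ be a simple euclidean Jordan algebra of rank $\rho$, with conformal algebra $\co(V)$, and let $\mc C_k$ ($1\le k\le\rho$) be its cone of semi-positive elements of rank $k$. This cone carries a canonical principal bundle with compact structure group. For every $V$ and every $k$, we determine the Sternberg phase spaces of this bundle on which the natural Poisson realization of the parabolic subalgebra extends to $\co(V)$, and we find all the extensions. They are governed by the single equation $(\xi^2+2L_q)^2=4U_q$.

For $k<\rho$ the classification needs no assumption on the phase space: every Poisson realization of $\co(V)$ lying over $\mc C_k$, on any Poisson manifold, is a pullback of ours, and each magnetic leaf is a dense open subset of a co-adjoint orbit. Meng's realization of $\frk{so}(2,n+1)$ is the case of a spin factor with $k=1$. The resulting super integrable Kepler problems include magnetized ones with dynamical symmetry $\frk e_{7(-25)}$.
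\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Kepler problem keeps its Lenz vector when a Dirac monopole is placed at the center of force, provided that a suitable inverse square potential is added \cite{MC70,Z68}. These MICZ Kepler problems owe their solvability to a realization of $\frk{so}(2,4)$ \cite{BB71}. In Ref. \cite{meng12}, Meng found the classical analogue in every odd dimension $n\ge 3$. He singled out a cone of co-adjoint orbits of $\mr{SO}(n-1)$, the magnetic cone, and verified by direct computation that $\frk{so}(2,n+1)$ has a Poisson realization on the corresponding Sternberg phase spaces, the magnetic leaves.

That theorem belongs to a larger program \cite{meng09,meng10,meng11}. A simple euclidean Jordan algebra $V$ of rank $\rho$ has $\rho$ Kepler cones $\mc C_1,\dots,\mc C_\rho$, and a Poisson realization of its conformal algebra on a phase space over $\mc C_k$ yields a generalized Kepler problem. The unmagnetized realization on $T^*\mc C_k$ is known for all $V$ and $k$ \cite{meng11,BM15}. Magnetized ones have been worked out over $\mc C_1$: for the spin factors in Ref. \cite{meng12}, for complex and quaternionic hermitian matrices by Bouarroudj and Meng \cite{BM15,BM16}, and for $V=\bb R$, cf. Ref. \cite{BMM26}. The general magnetized problem is left for future study in Ref. \cite{BM15}. It is stated without proof in Ref. \cite{meng09} that the rank one problem of the exceptional Jordan algebra has no magnetized version.

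Our main result, Theorem \ref{main}, gives the construction together with its converse, for all $V$ and all $k$. When $k<\rho$, it also shows that no other gauge group, connection or phase space can produce anything new, and it identifies the magnetic leaves with dense open parts of co-adjoint orbits. These two statements strengthen the theorem of Ref. \cite{meng12} already in its own setting. Among the magnetic leaves found here are a family with gauge algebra $\frk{so}(9)$ and two families with gauge algebra $\frk f_4$ for the exceptional Jordan algebra, and an extra family with gauge algebra $\frk{sp}(1)$ over the quaternionic matrices of corank one.

Some parts of the picture have antecedents. For hermitian matrices and charges in $\frk{so}(k)$, $\frk u(k)$ or $\frk{sp}(k)$, existence can also be obtained from the reduction of classical dual pairs \cite{KKS78}, as is done for $\frk{sp}(1)$ and $k=1$ in Ref. \cite{BM16}. On the quantum side, the conformal massless particles were classified in Refs. \cite{Siegel89,AL98}, and the unitary highest weight modules in Refs. \cite{EHW83,Jak83}. The representations of compact groups attached to singular modules are studied by Dvorsky and Sahi \cite{DS98} and by Yamashita \cite{Yam02}. Our list for $k<\rho$ should be viewed as a classical counterpart of those works, though no result from them is used. The normal form in our proof is modeled on Slodowy's transverse slice \cite{Slo80}.

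\vskip 10pt
In section \ref{jordan}, we collect what is needed about Jordan algebras and Kepler cones. In section \ref{cone}, we define the {\bf magnetic cone} of a pair $(V,k)$ and compute it in all cases. In section \ref{leaves}, we describe the canonical bundle over $\mc C_k$ and its {\bf magnetic leaves}. Section \ref{realization} contains the main theorem and its proof. In the last section, we write down the resulting Kepler problems and prove that they are super integrable.

\section{Jordan algebras and Kepler cones}\label{jordan}
Let $V$ be a simple euclidean Jordan algebra of rank $\rho$, with identity $e$ and inner product $\ip uv=\tr(uv)$. Write $L_u$ for the multiplication by $u$, and put
$$S_{uv}=[L_u,L_v]+L_{uv},\qquad \{uvw\}=S_{uv}w,\qquad U_u=2L_u^2-L_{u^2}.$$
Then $\{uvw\}=\{wvu\}$, $U_uv=\{uvu\}$, and the transpose of $S_{uv}$ is $S_{uv}^t=S_{vu}$. The $S_{uv}$ span the structure algebra $\str=\der\oplus\{L_u\mid u\in V\}$. Here $\der=\{T\in\str\mid Te=0\}$ is the Lie algebra of derivations, which are skew-symmetric. Let $\Str\subset\mr{GL}(V)$ be the connected group with Lie algebra $\str$.

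We use the following standard facts, cf. Refs. \cite{FK94,meng11}.
\begin{itemize}
\item[(J1)] Let $c$ be an idempotent, $\bar c=e-c$, and $V_i=\ker(L_c-i)$. Then $V=V_1\oplus V_{1/2}\oplus V_0$ and $\{V_iV_jV_l\}\subset V_{i-j+l}$. We have $S_{uv}=S_{vu}=0$ for $u\in V_1$, $v\in V_0$, and $S_{w\bar c}=S_{cw}$ for $w\in V_{1/2}$.
\item[(J2)] If $c\neq0,e$, then $V_1$ and $V_0$ are simple. On each of them, $\phi(u):=2L_u|_{V_{1/2}}$ is an injective unital Jordan homomorphism into the symmetric operators on $V_{1/2}$.
\item[(J3)] Every $q\in V$ has the form $\sum q_ic_i$ for some Jordan frame $(c_i)$. The frame gives a decomposition $V=\bigoplus_{i\le j}V_{ij}$, and $2L_q$, $U_q$ act on $V_{ij}$ as $q_i+q_j$, $q_iq_j$ respectively. The primitive idempotents form a connected analytic manifold.
\item[(J4)] For $0\le k\le\rho$, the set $\mc C_k$ of semi-positive elements of rank $k$ is a submanifold of $V$ and an orbit of $\Str$. It is open in the real algebraic set of elements of rank at most $k$. Its tangent space at $x$ is $T_x:=\mr{Im}\,L_x=V_1\oplus V_{1/2}$, where the Peirce spaces are those of the support idempotent of $x$.
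\end{itemize}
Whenever a point $x\in\mc C_k$ is under discussion, Peirce spaces and Peirce components $u=u_1+u_{1/2}+u_0$ refer to its support idempotent, and $L_x^{-1}$ is the inverse of $L_x$ on $T_x$.

\begin{Lem}\label{conelemma}
Let $x\in\mc C_k$ with $0\le k<\rho$.

1) There is a smooth $V_0$-valued function $F$, defined near $x$ and vanishing on $\mc C_k$, such that
$$\tr F(x+h)=\ip{h}{\bar c}-\tfrac14\ip{h_{1/2}}{L_x^{-1}h_{1/2}}+O(|h|^3).$$

2) Suppose that $k\le\rho-2$. If $T\in\str$ and $\dim T(V_0)\le1$, then $T(V_0)=0$.
\end{Lem}
\begin{proof}
1) Near $x$, the cone is parametrized by
$$x+h=e^{L_y}x=x+xy+\tfrac12y(xy)+O(|y|^3),\qquad y\in T_x.$$
So it is a graph $h_0=\psi(h_1+h_{1/2})$. Modulo terms of third order,
$$\tr\psi=\tfrac12\ip{xy}{y\bar c}=\tfrac14\ip{xy_{1/2}}{y_{1/2}}=\tfrac14\ip{h_{1/2}}{L_x^{-1}h_{1/2}}.$$
Take $F(x+h)=h_0-\psi(h_1+h_{1/2})$.

2) Suppose that $T(V_0)=\bb Rb$ with $b\ne0$. For a primitive idempotent $p\in V_0$, the vector $Tp$ is tangent to $\mc C_1$ at $p$, so it lies in $\mr{Im}\,L_p$. These $p$ span $V_0$, so by analyticity $Tp\neq0$ for a dense set of them. Hence $b\in\mr{Im}\,L_p$ for all of them. For every Jordan frame with $c_1,c_2\in V_0$, we get
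$$b\in\mr{Im}\,L_{c_1}\cap\mr{Im}\,L_{c_2}=V_{12}\subset V_0.$$
Since $b\in V_0$, such a frame can be chosen to diagonalize $b$. Then $b=0$, a contradiction.
\end{proof}

The conformal algebra $\co=\co(V)$ is the simple Lie algebra with elements $X_u+T+Y_v$ ($u,v\in V$, $T\in\str$) and bracket
\begin{equation}\label{bracket}
\begin{split}
&[X_u+T+Y_v,\ X_x+A+Y_z]\\
&\qquad=X_{Tx-Au}+\bigl([T,A]-2S_{uz}+2S_{xv}\bigr)+Y_{A^tv-T^tz}.
\end{split}
\end{equation}
We identify $\co^*$ with $\co$ by the multiple $B$ of the Killing form for which $B(X_u,Y_v)=\ip uv$. By invariance,
\begin{equation}\label{form}
B(T,S_{uv})=-\tfrac12\ip{Tu}v,\qquad B(D,[L_u,L_v])=-\tfrac12\ip{Du}v
\end{equation}
for $T\in\str$ and $D\in\der$. Since $B(L_e,L_e)<0$, the multiple is negative, so $B$ is positive definite on $\der$.

A Poisson realization of a Lie algebra on a Poisson manifold $M$ is a homomorphism into $(C^\infty(M),\{\,,\})$. Equivalently, it is a Poisson map from $M$ to the dual of the Lie algebra, its moment map. The functions representing $X_u$, $Y_v$, $S_{uv}$, $L_u$ are written $\mc X_u$, $\mc Y_v$, $\mc S_{uv}$, $\mc L_u$. Where the moment map has the value $\lambda=X_x+A+Y_z$, we have
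$$\mc Y_v=\ip xv,\qquad \mc S_{uv}=-\tfrac12\ip{Au}v,\qquad \mc X_u=\ip zu.$$
We regard $x=x(\lambda)$ as a function on $\co$, and say that a realization {\bf lies over} $\mc C_k$ if $x\in\mc C_k$ on the image of its moment map.

Let $\Co$ be the adjoint group of $\co$. Let $\frk p=\{T+Y_v\}$ be the parabolic subalgebra, and $\Par=\Str\ltimes V$ the corresponding connected subgroup. For $g\in\Str$ and $p,u\in V$, Eq. (\ref{bracket}) gives
\begin{align}
g\cdot\lambda&=X_{gx}+gAg^{-1}+Y_{(g^t)^{-1}z},\label{actg}\\
e^{-\ad Y_p}\lambda&=X_x+(A-2S_{xp})+Y_{z-A^tp+U_px},\label{acty}\\
x(e^{\ad X_u}\lambda)&=x-Au+U_uz.\label{actx}
\end{align}
The restriction map $\mr{res}:\co^*\to\frk p^*$ forgets $z$, and we write $\mr{res}(\lambda)=(x,A)$. It is Poisson and $\Par$-equivariant.

\section{Magnetic cone}\label{cone}
Fix $k$ with $1\le k\le\rho$ and an idempotent $c$ of rank $k$. The {\bf gauge algebra} is
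$$\frk g=\{\xi\in\der\mid \xi(V_0)=0\}.$$
It is the Lie algebra of the compact group of automorphisms fixing $V_0$ pointwise, and it preserves the Peirce spaces. We call $(\xi,q)\in\frk g\times V_1$ a {\bf magnetic pair} if
\begin{equation}\label{magnetic}
\fbox{$(\xi^2+2L_q)^2=4U_q$}
\end{equation}
as operators on $V$. The {\bf magnetic cone} $\mc M\subset\frk g$ is the set of all $\xi$ that occur in a magnetic pair.

\begin{Lem}\label{pairlemma}
1) If $k<\rho$, then Eq. (\ref{magnetic}) is equivalent to
\begin{equation}\label{half}
\xi^2=-2L_q\quad\mbox{on }V_{1/2}.
\end{equation}
In particular, $q$ is then determined by $\xi$.

2) For any $k$, a magnetic pair satisfies $\xi q=0$, and $Dq\perp\ker\xi$ for all $D\in\der$. In particular, every derivation that commutes with $\xi$ kills $q$.
\end{Lem}
\begin{proof}
1) Both sides of Eq. (\ref{magnetic}) vanish on $V_0$. On $V_{1/2}$, we have $U_q=0$ and $\xi^2+2L_q$ is symmetric, so there the equation means (\ref{half}). Now assume (\ref{half}) and let $a=\xi|_{V_{1/2}}$, so that $\phi(q)=-a^2$. For $u\in V_1$ we have $\phi(\xi u)=[a,\phi(u)]$, hence
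\begin{equation}\label{aua}
\phi\bigl((\xi^2+2L_q)u\bigr)=[a,[a,\phi(u)]]-a^2\phi(u)-\phi(u)a^2=-2a\phi(u)a.
\end{equation}
Applying this twice gives $4a^2\phi(u)a^2=\phi(4U_qu)$. By (J2), Eq. (\ref{magnetic}) holds on $V_1$ too.

2) Applying Eq. (\ref{magnetic}) to $e$ gives $\xi^2q=0$, so $\xi q=0$. Whenever $\xi q=0$, the operators $\xi$ and $L_q$ commute, and Eq. (\ref{magnetic}) reads
\begin{equation}\label{quartic}
\xi^4u+4L_q\xi^2u+4[L_u,L_q]q=0\quad\mbox{for all }u\in V.
\end{equation}
Let $w\in\ker\xi$. Then $[L_w,L_q]q=0$, so $B([L_w,L_q],[L_w,L_q])=0$ by Eq. (\ref{form}), and $[L_w,L_q]=0$. Therefore $\ip{Dq}w=-2B(D,[L_q,L_w])=0$ for all $D\in\der$. If $D$ commutes with $\xi$, then also $Dq\in\ker\xi$, so $Dq=0$.
\end{proof}

Apart from $\bb R$, for which $\frk g=0$, the simple euclidean Jordan algebras are the spin factors $\Gamma(n)=\bb R\oplus\bb R^n$ ($n\ge2$), the algebras $\mr H_n(\bb F)$ of hermitian matrices ($n\ge3$; $\bb F=\bb R,\bb C,\bb H$), and $\mr H_3(\bb O)$.

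For the last one we recall that $\der=\frk f_4$, that the stabilizer of a primitive idempotent is $\frk{so}(9)$, and that the stabilizer of a Jordan frame is $\frk{so}(8)$. A Cartan subalgebra of this $\frk{so}(8)$, which is also one of $\frk f_4$, has coordinates $(\theta_1,\dots,\theta_4)$ with the following weights. On $V_{12}$ they are $\pm\theta_i$. On $V_{13}$ and $V_{23}$ they are $\frac12(\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4)$, with an even and an odd number of minus signs respectively.

\begin{Prop}\label{list}
The gauge algebras and the magnetic cones are as follows.
\begin{center}
\upshape\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllp{5.3cm}}
\hline
$V$&$k$&$\frk g$&$\mc M$\\ \hline
$\Gamma(n)$&$1$&$\frk{so}(n-1)$&$\xi^2$ is a scalar on $\bb R^{n-1}$\\
$\Gamma(n)$&$2$&$\frk{so}(n)$&on $\bb R^n$, $\xi^2$ has at most one distinct nonzero eigenvalue, or it has two and $\dim\ker\xi=1$\\
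$\mr H_n(\bb R)$&any&$\frk{so}(k)$&$\frk g$\\
$\mr H_n(\bb C)$&$k<n$&$\frk u(k)$&$\frk g$\\
$\mr H_n(\bb C)$&$n$&$\frk{su}(n)$&$\frk g$\\
$\mr H_n(\bb H)$&$k\ne n-1$&$\frk{sp}(k)$&$\frk g$\\
$\mr H_n(\bb H)$&$n-1$&$\frk{sp}(n-1)\oplus\frk{sp}(1)$&$\frk{sp}(n-1)\cup\frk{sp}(1)$\\
$\mr H_3(\bb O)$&$1$&$0$&$0$\\
$\mr H_3(\bb O)$&$2$&$\frk{so}(9)=\wedge^2\bb R^9$&the decomposable bi-vectors\\
$\mr H_3(\bb O)$&$3$&$\frk f_4$&the conjugates of $(\mu,\mu,\mu,\nu)$ and of $(\mu,\mu,0,0)$, where $\mu,\nu\in\bb R$\\ \hline
\end{tabular}
\end{center}
\end{Prop}
\begin{proof}
Suppose that $\xi$ kills a Jordan frame $(c_i)$ and that $q=\sum q_ic_i$. By (J3), Eq. (\ref{magnetic}) then says that
\begin{equation}\label{eigen}
(q_i+q_j-\alpha^2)^2=4q_iq_j
\end{equation}
for each eigenvalue $-\alpha^2$ of $\xi^2$ on each $V_{ij}$ with $i<j$. If $q_i=s_i^2$ for all $i$, this means $\alpha=\pm s_i\pm s_j$.

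\underline{Case 1}: $V=\Gamma(n)$. Here $\der=\frk{so}(n)$. For $k=1$, we have $V_1=\bb Rc$ and $V_{1/2}=\bb R^{n-1}$, and the claim is Eq. (\ref{half}).

Let $k=2$. If $q=se$, the equation is $\xi^4+4s\xi^2=0$, which gives the first alternative. If $q\notin\bb Re$, then $\xi$ kills the frame of $q$, and $q_1\neq q_2$. So Eq. (\ref{eigen}) excludes $\alpha=0$ on $V_{12}=\bb R^{n-1}$ and allows at most two values of $\alpha^2$. Conversely, if the kernel of $\xi$ in $\bb R^n$ is a line, it determines a frame, and any two given values of $\alpha$ can be written as $s_1\pm s_2$.

\underline{Case 2}: $V=\mr H_n(\bb F)$. The derivations are the commutators with anti-hermitian matrices. If $k=n$ and $\xi=[a,\,\cdot\,]$, then $q=-a^2$ solves Eq. (\ref{magnetic}), by the computation (\ref{aua}).

If $k<n$, then $\xi\in\frk g$ is the commutator with a block diagonal matrix $\mr{diag}(a,b)$, where $b$ commutes with all of $\mr H_{n-k}(\bb F)$. We may take $b=0$, after subtracting a scalar if $\bb F=\bb C$. The only exception is $\bb F=\bb H$ and $k=n-1$, where $b$ is any imaginary quaternion. On $V_{1/2}=\bb F^{k\times(n-k)}$ we have $\xi w=aw-wb$, and $2L_q$ is the left multiplication by the matrix $q$. For $b=0$, Eq. (\ref{half}) is solved by $q=-a^2$. In the remaining case,
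$$\xi^2w=(a^2-|b|^2)w-2awb.$$
If this is a left multiplication, then $w\mapsto awb$ is right $\bb H$-linear, which forces $a=0$ or $b=0$. For $a=0$, the solution is $q=|b|^2c$.

\underline{Case 3}: $V=\mr H_3(\bb O)$. For $k=1$, the stabilizer $\frk{so}(9)$ of $c$ acts faithfully on $V_0\cong\Gamma(9)$, so $\frk g=0$.

For $k=2$, we have $V_1\cong\Gamma(9)$ and $V_{1/2}=\bb R^{16}$. The space $\phi(V_1)$ is spanned by $1$ and nine gamma matrices $\gamma_i$. Up to conjugation, $\xi\in\frk{so}(9)$ acts on $V_{1/2}$ as $\sum_{i=1}^4t_i\gamma_{2i-1}\gamma_{2i}$, whose square is
$$-\sum_it_i^2+2\sum_{i<j}t_it_j\gamma_{2i-1}\gamma_{2i}\gamma_{2j-1}\gamma_{2j}.$$
The ordered products of at most four distinct gamma matrices form a basis of $\mr{End}(\bb R^{16})$. So Eq. (\ref{half}) is solvable if and only if at most one $t_i$ is nonzero.

For $k=3$, let $(\xi,q)$ be a magnetic pair with $\xi$ in the Cartan subalgebra. By Lemma \ref{pairlemma}, this subalgebra kills $q$, so $q$ is diagonal. By Eq. (\ref{eigen}), $\alpha^2$ takes at most two values on each $V_{ij}$. The Weyl group of $\frk{so}(9)$ permutes the $\theta_i$ and changes their signs arbitrarily. So the condition on $V_{12}$ leaves the two families in the table, and $(\mu,\mu,\nu,\nu)$ with $\mu>\nu>0$. The latter is impossible, because it has the weights $\mu+\nu$, $\mu-\nu$ and $0$ on $V_{13}$.

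Conversely, for $(\mu,\mu,0,0)$ all weights are $0$ or $\pm\mu$, and we take $s_1=s_2=s_3=\mu/2$. For $(\mu,\mu,\mu,\nu)$, we take $s_1=\frac{\mu+\nu}2$, $s_2=\frac{\mu-\nu}2$ and $s_3=\mu$. Up to sign, the weights are $\mu,\nu$ on $V_{12}$, $\frac{3\mu+\nu}2,\frac{\mu-\nu}2$ on $V_{13}$, and $\frac{3\mu-\nu}2,\frac{\mu+\nu}2$ on $V_{23}$. These are $s_1\pm s_2$, $s_3\pm s_1$ and $s_3\pm s_2$, as required.
\end{proof}

\section{Sternberg's phase spaces and magnetic leaves}\label{leaves}
Recall from Refs. \cite{Sternberg77,Weinstein78,Montgomery84} that Wong's phase space of a principal $G$-bundle $P$ is the Poisson manifold $T^*P/G$. Its symplectic leaves are Sternberg's phase spaces. When $P$ is connected, there is one for each co-adjoint orbit of $G$. A connection identifies $T^*P/G$ with the co-adjoint bundle pulled back to the cotangent bundle of the base. We now construct the bundle over $\mc C_k$ and, as in semidirect product reduction \cite{MRW84}, place its Wong's phase space inside $\frk p^*$.

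Consider the $\Par$-invariant submanifold
$$E^\sharp=\{(x,A)\in\frk p^*\mid x\in\mc C_k,\ A(V)\subset T_x\}.$$
At each of its points there is a unique decomposition
\begin{equation}\label{decomp}
A=\eta-2S_{x\pi},\qquad \pi\in T_x,\quad \eta\in\der,\quad \eta(V_0)=0.
\end{equation}
Indeed, the condition $\eta e=0$ amounts to $\pi=-\frac12L_x^{-1}Ae$. Since $S_{x\pi}u=S_{u\pi}x\in T_x$, the derivation $\eta$ then maps $V$ into $T_x$, and being skew-symmetric it kills $V_0$. In the variables $(x,\pi,\eta)$, the linear functions on $\frk p^*$ become
\begin{equation}\label{natural}
\mc Y_v=\ip xv,\qquad \mc S_{uv}=\ip{\{uvx\}}\pi-\tfrac12\ip{\eta u}v,\qquad \mc L_u=\ip{xu}\pi.
\end{equation}

Let $\Str_c$ be the stabilizer of $c$, and $\str_c$ its Lie algebra. Put
$$\frk n=\mr{span}\{S_{uv}\mid u\in V,\ v\in V_0\}.$$
By (J1), $\frk n\subset\str_c$. By Eq. (\ref{form}), $\frk n^\perp=\{A\in\str\mid A(V)\subset T_c\}$, so $\Str_c$ normalizes $\frk n$. Let $N$ be the connected subgroup with Lie algebra $\frk n$.

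\begin{Prop}\label{bundle}
The group $N$ is closed, and $G:=\Str_c/N$ is a compact group with Lie algebra $\frk g$. Wong's phase space of the principal $G$-bundle $P:=\Str/N\to\mc C_k$ is isomorphic to the Poisson submanifold $E^\sharp$ of $\frk p^*$.
\end{Prop}
\begin{proof}
The Lie algebra $\frk n$ is generated by the nilpotent operators $S_{wv}$ ($w\in V_{1/2}$, $v\in V_0$) and the operators $L_p$ for idempotents $p\in V_0$, which are semisimple with rational eigenvalues. Each of these spans an algebraic Lie algebra, and a Lie algebra generated by algebraic subalgebras is algebraic \cite[\S7]{Borel91}. So $N$ is closed.

We have $\str_c^\perp=\{S_{c\pi}\mid\pi\in T_c\}$, so Eq. (\ref{decomp}) gives $\frk n^\perp=\frk g\oplus\str_c^\perp$. Also $\frk g\cap\frk n=0$, because $B$ is definite on $\frk g$. Counting dimensions, we get $\str_c=\frk g\oplus\frk n$. Since $\frk g$ generates a compact group and $\Str_c$ has finitely many components, $G$ is compact.

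A covector of $P$ at $gN$ is an element $A\in g\frk n^\perp g^{-1}$. Sending it to $(gc,A)$ induces a diffeomorphism $T^*P/G\to E^\sharp$. Under this map, $\mc S_{uv}$ is the momentum function of the left action of $S_{uv}$ on $P$, and $\mc Y_v$ is the pullback of a linear function on $\mc C_k$. These functions satisfy the commutation relations of $\frk p$, so the map is Poisson.
\end{proof}

The bundle $P$ has a canonical connection: for $u\in T_x$, the horizontal lift of the tangent vector $xu$ is given by the infinitesimal action of $L_u$. By the last formula in Eq. (\ref{natural}), $\pi$ is the kinetic momentum for this connection.

The symplectic leaves of $E^\sharp$ are its $\Par$-orbits. By Eqs. (\ref{actg}), (\ref{acty}) and (\ref{decomp}), each of them has the form
$$\mc O_\xi^\sharp:=\Par\cdot(c,\xi),\qquad \xi\in\frk g.$$
This is Sternberg's phase space for the $G$-orbit $\mc O_\xi$ of $\xi\in\frk g\cong\frk g^*$, and its dimension is $2\dim\mc C_k+\dim\mc O_\xi$. We call it a {\bf magnetic leaf} if $\xi\in\mc M$, and we denote the union of the magnetic leaves by $\mc M^\sharp$.

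\section{The Poisson realization of $\co(V)$ on magnetic leaves}\label{realization}
Eq. (\ref{natural}) is a Poisson realization of $\frk p$ on every leaf of $E^\sharp$. Our main result decides when the functions $\mc X_u$ can be added.

\begin{Thm}\label{main}
Let $V$ be a simple euclidean Jordan algebra of rank $\rho$, let $1\le k\le\rho$, and let $\xi\in\frk g$.

1) The realization (\ref{natural}) of $\frk p$ on $\mc O_\xi^\sharp$ extends to a Poisson realization of $\co(V)$ if and only if $\xi$ lies in the magnetic cone. The extensions are in bijection with the magnetic pairs $(\xi,q)$, the moment map being
\begin{equation}\label{moment}
J\bigl(g\cdot(c,\xi)\bigr)=g\cdot(X_c+\xi+Y_q),\qquad g\in\Par.
\end{equation}
Each extension has the form
\begin{equation}\label{Xu}
\mc X_u=\ip x{\{\pi u\pi\}}+\ip{\eta\pi}u+\ip\zeta u,
\end{equation}
where $\zeta\in V$ depends only on $(x,\eta)$. If $k<\rho$, the extension is unique, and $\zeta$ is determined by
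\begin{equation}\label{zeta}
\zeta\in V_1,\qquad 4L_\zeta=-\eta L_x^{-1}\eta\quad\mbox{on }V_{1/2}.
\end{equation}

2) The map $J$ is a symplectomorphism from the magnetic leaf onto an open subset of a co-adjoint orbit of $\Co$. If $k<\rho$, this subset is dense, and it consists of all the points of the orbit at which $x$ has rank $k$.

3) Let $k<\rho$, and let $M$ be any Poisson manifold. Every Poisson realization of $\co(V)$ on $M$ which lies over $\mc C_k$ has moment map $J\circ f$, for a unique Poisson map $f:M\to E^\sharp$ with image in $\mc M^\sharp$.

4) Let $k=1<\rho$ and $\xi\in\mc M$, so that $\xi^2=-Q$ on $V_{1/2}$ for a number $Q\ge0$. For an orthonormal basis $(u_\alpha)$ of $V$, the quadratic relation
\begin{equation}\label{primary}
2\sum_\alpha\mc L_{u_\alpha}^2-\mc L_e^2-\mc X_e\mc Y_e=-Q
\end{equation}
holds on $\mc O_\xi^\sharp$. If $\xi\neq0$, the image of $J$ is an entire co-adjoint orbit, and this orbit is elliptic.
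\end{Thm}

The proof occupies the next three subsections. The following lemma replaces the verification of Poisson brackets by linear algebra at a single point. We denote the centralizer of $\lambda$ in $\co$ by $\co_\lambda$. Note that $\Par\cdot\lambda$ is open in $\Co\cdot\lambda$ if and only if $\co=\frk p+\co_\lambda$.

\begin{Lem}\label{criterion}
The assignment $J\mapsto J(c,\xi)$ is a bijection from the extensions of the realization (\ref{natural}) on $\mc O_\xi^\sharp$ onto the elements $\lambda=X_c+\xi+Y_z$ such that
\begin{itemize}
\item[(a)] $\co=\frk p+\co_\lambda$, and
\item[(b)] the stabilizer of $(c,\xi)$ in $\Par$ fixes $\lambda$.
\end{itemize}
Each such $J$ is a $\Par$-equivariant symplectomorphism onto the open subset $\Par\cdot\lambda$ of $\Co\cdot\lambda$.
\end{Lem}
\begin{proof}
An extension is a Poisson map $J:\mc O_\xi^\sharp\to\co^*$ with $\mr{res}\circ J=\mr{id}$. It intertwines hamiltonian vector fields. Since $\Par$ is connected, $J$ is $\Par$-equivariant. So it is determined by $\lambda=J(c,\xi)$, and (b) holds. Moreover, $[\co,\lambda]$ is contained in the image of $dJ$, which is $[\frk p,\lambda]$. This is (a).

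Conversely, under (a), $\Par\cdot\lambda$ is an open subset of a symplectic leaf of $\co^*$. Under (b), the Poisson map $\mr{res}$ sends it diffeomorphically onto $\mc O_\xi^\sharp$. The inverse map is the required $J$.
\end{proof}

\subsection{Proof of parts 1) and 3) for $k<\rho$}
We start with a computation that will be used twice. Let $\lambda=X_x+\eta+Y_z$, where $x\in\mc C_j$ with $0\le j<\rho$, and $\eta$ is a derivation killing $V_0$. By Eq. (\ref{actx}) and Lemma \ref{conelemma},
$$\tr F\bigl(x(e^{\ad X_u}\lambda)\bigr)=\beta(u)+O(|u|^3),\qquad \beta(u)=\ip z{U_u\bar c}-\tfrac14\ip{\eta w}{L_x^{-1}\eta w},$$
where $u=u_1+w+v$ with $w\in V_{1/2}$ and $v\in V_0$. By (J1), $U_u\bar c=v^2+2vw+U_w\bar c$. Since $w^2=U_wc+U_w\bar c$, the vector $U_w\bar c$ is the $V_1$-component of $w^2$. Therefore
\begin{equation}\label{beta}
\beta(u)=\ip{z_0v}v+2\ip{z_{1/2}}{vw}+\ip{Rw}w,\qquad R:=\bigl(L_{z_1}+\tfrac14\eta L_x^{-1}\eta\bigr)\big|_{V_{1/2}}.
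\end{equation}
Consequently, $\beta=0$ if and only if $\zeta=z$ satisfies Eq. (\ref{zeta}). When $x$ is a nonzero idempotent, $L_x^{-1}=2$ on $V_{1/2}$, and this condition says that $(\eta,z)$ is a magnetic pair.

\begin{Prop}\label{key}
Let $k<\rho$, and let $\lambda\in\co$ with $x(\lambda)\in\mc C_k$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Par\cdot\lambda$ is open in $\Co\cdot\lambda$.
\item[(ii)] The function $x$ takes values in $\mc C_k$ on a neighborhood of $\lambda$ in $\Co\cdot\lambda$.
\item[(iii)] $\Par\cdot\lambda$ contains $X_c+\xi+Y_q$ for some magnetic pair $(\xi,q)$.
\end{itemize}
If they hold, then $\mr{res}(\lambda)\in E^\sharp$, and $\lambda$ is recovered from $\mr{res}(\lambda)$ by Eqs. (\ref{Xu}) and (\ref{zeta}).
\end{Prop}
\begin{proof}
All three conditions are $\Par$-invariant, and (i) clearly implies (ii).

Assume (ii), and write $\mr{res}(\lambda)=(x,A)$. The linear term in Eq. (\ref{actx}) shows that $A(V)\subset T_x$, so $(x,A)\in E^\sharp$. By Eqs. (\ref{decomp}) and (\ref{acty}),
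$$\lambda=e^{-\ad Y_\pi}(X_x+\eta+Y_\zeta)$$
for some $\zeta\in V$, and this is Eq. (\ref{Xu}). Condition (ii) for $X_x+\eta+Y_\zeta$ forces $\beta=0$, which is Eq. (\ref{zeta}). This proves the last assertion. If we first move $x$ to $c$ by an element of $\Str$, it also proves (iii).

Assume (iii), say $\lambda=X_c+\xi+Y_q$. Let $W\subset V$ be the space of all $u$ such that $X_u\in\frk p+\co_\lambda$. We must show that $W=V$. By Eq. (\ref{bracket}) and (J1), $X_v\in\co_\lambda$ for $v\in V_0$, so $V_0\subset W$. For $w\in V_{1/2}$, put
$$Z_w=S_{w\bar c}+\tfrac12Y_{\xi w}.$$
Then
$$[Z_w,\lambda]=X_{\{w\bar cc\}}+\bigl(S_{c,\xi w}-S_{\xi w,\bar c}\bigr)-Y_{\frac12\xi^2w+S_{\bar cw}q}.$$
The first two terms vanish by (J1). Since $S_{\bar cw}q=S_{wc}q=S_{qc}w=qw$, the third vanishes by Eq. (\ref{half}). So $Z_w\in\co_\lambda\cap\frk p$, and therefore $W$ is stable under $S_{w\bar c}$.

It follows that $W$ contains $S_{w\bar c}\bar c=\frac12w$, and then $S_{w\bar c}w=U_w\bar c$. The vectors $U_w\bar c$ span $V_1$. Indeed, if $y\in V_1$ is orthogonal to all of them, then $\ip{yw}w=0$ for all $w\in V_{1/2}$, and $y=0$ by (J2). Thus $W=V$, which is (i).
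\end{proof}

If $\lambda=X_c+\xi+Y_z$ satisfies condition (a) of Lemma \ref{criterion}, then $(\xi,z)$ is a magnetic pair, by the last assertion of Proposition \ref{key}. Conversely, a magnetic pair gives an element $\lambda$ satisfying (a). It also satisfies (b): if $g\in\Par$ fixes $(c,\xi)$, then $g\cdot\lambda$ and $\lambda$ both satisfy (i) and have the same restriction, so they are equal. This proves part 1) for $k<\rho$.

For part 3), let $\Phi:M\to\co^*$ be the moment map. The local hamiltonian flows of the realization cover the co-adjoint flows. So $\Phi(M)$ contains, with each of its points, a neighborhood of that point in its orbit. Hence every point of $\Phi(M)$ satisfies (ii). By Proposition \ref{key}, the Poisson map $f=\mr{res}\circ\Phi$ has image in $\mc M^\sharp$, and $\Phi=J\circ f$. Uniqueness follows from $\mr{res}\circ J=\mr{id}$. \qed

\subsection{Proof of part 1) for $k=\rho$}
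Here $c=e$ and $\frk g=\der$. Let $\lambda=X_e+\xi+Y_q$ with $q\in V$. By Eq. (\ref{bracket}), $X_u+T+Y_v$ commutes with $\lambda$ if and only if
$$Te=\xi u,\qquad [T,\xi]-2S_{uq}+2L_v=0,\qquad \xi v+T^tq=0.$$
The first equation says that $T=L_{\xi u}+D$ with $D\in\der$. The symmetric part of the second says that $v=qu+\frac12\xi^2u$. So condition (a) holds if and only if, for each $u\in V$, there is $D\in\der$ with
\begin{equation}\label{top}
[D,\xi]=2[L_u,L_q],\qquad \delta:=Dq-2L_q\xi u-(\xi q)u-\tfrac12\xi^3u=0.
\end{equation}
If $\xi q=0$ and the first of these equations holds, then $\xi Dq=-2[L_u,L_q]q$, so
\begin{equation}\label{xidelta}
-2\,\xi\delta=\xi^4u+4L_q\xi^2u+4[L_u,L_q]q.
\end{equation}

Assume (a) and (b). Since $e^{t\xi}$ fixes $(e,\xi)$, we have $\xi q=0$. Then Eqs. (\ref{top}) and (\ref{xidelta}) give Eq. (\ref{quartic}), so $(\xi,q)$ is a magnetic pair.

Conversely, let $(\xi,q)$ be a magnetic pair. By Eqs. (\ref{actg}) and (\ref{acty}), the stabilizer of $(e,\xi)$ in $\Par$ is the centralizer of $\xi$ in $G=\Str_e$. The compact group $G$ is connected, because $\Str/G=\mc C_\rho$ is convex. So this centralizer is connected, and it fixes $q$ by Lemma \ref{pairlemma}. This is (b).

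By the same lemma and Eq. (\ref{form}), $[L_u,L_q]$ is orthogonal to the centralizer of $\xi$ in $\der$. So the first equation in (\ref{top}) has a solution $D$. For this $D$, we have $\xi\delta=0$ by Eqs. (\ref{xidelta}) and (\ref{quartic}). On the other hand, $\delta\perp\ker\xi$, because $Dq\perp\ker\xi$, $\xi q=0$ and $L_q\xi=\xi L_q$. Hence $\delta=0$, which is (a).

Finally, Eq. (\ref{Xu}) follows from the equivariance of $J$ and Eq. (\ref{acty}). \qed

\subsection{Proof of parts 2) and 4)}
The first assertion of part 2) is contained in Lemma \ref{criterion}. Let $k<\rho$, let $\mc U$ be the image of $J$, and let $\Omega$ be the co-adjoint orbit containing it. By analyticity, $x$ has rank at most $k$ on $\Omega$. By (J4) and Proposition \ref{key}, every point of $\Omega$ with $x\in\mc C_k$ has an open $\Par$-orbit. So $\mc U$ is a connected component of the semi-algebraic set $\Omega\cap\{x\in\mc C_k\}$, and on its boundary in $\Omega$, $x$ is semi-positive of rank less than $k$.

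Suppose that $\mc U$ is not dense. Then its boundary is a semi-algebraic set which disconnects $\Omega$, so it has codimension one. Hence it contains a smooth hypersurface $\Sigma$ of $\Omega$ on which $x\in\mc C_j$ for some fixed $j<k$. Note that $j\le\rho-2$. We derive a contradiction in two steps.

\underline{Step 1}. Let $\lambda=X_x+A+Y_z$ be a point of $\Sigma$. The differential $dx$ maps $T_\lambda\Sigma$ into $T_x$, so its $V_0$-component has rank at most one on $T_\lambda\Omega$. By Eq. (\ref{bracket}),
$$dx\bigl([X_u+T+Y_v,\lambda]\bigr)=Tx-Au.$$
So the map $u\mapsto(Au)_0$ has rank at most one, and so has its transpose $A^t|_{V_0}$. By part 2) of Lemma \ref{conelemma}, both vanish. Thus $A(V)\subset T_x$ and $dx(T_\lambda\Omega)\subset T_x$, at every point of $\Sigma$.

\underline{Step 2}. After moving $\Sigma$ by an element of $\Par$, we may assume that it contains a point $\lambda=X_x+\eta+Y_z$, where $x$ is an idempotent of rank $j$ and $\eta$ is a derivation killing $V_0$. By Step 1, the differential of the function $\tr F\circ x$ on $\Omega$ vanishes along $\Sigma$ near $\lambda$. So its Hessian at $\lambda$ has rank at most one. The quadratic form (\ref{beta}) is therefore $\pm\ell^2$ for some linear form $\ell$ on $V$.

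In particular, $L_{z_0}|_{V_0}$ has rank at most one, so $z_0=0$ by Lemma \ref{conelemma}. Then $\ell$ vanishes on $V_0$, so $\beta$ does not depend on $v$, and $z_{1/2}=0$. If $j=0$, we get $\lambda=0$, which is absurd. If $j>0$, the operator $R$ has rank at most one and commutes with $\phi(V_0)$. Were it nonzero, its image would give a unital homomorphism $V_0\to\bb R$. This is impossible, since $V_0$ is simple of rank at least two. So $\beta=0$, and $(\eta,z)$ is a magnetic pair for the cone $\mc C_j$. By Proposition \ref{key} and analyticity, $x$ has rank at most $j$ on all of $\Omega$, a contradiction.

So $\mc U$ is dense, and $x$ is semi-positive on $\Omega$. A point at which $x$ has rank $k$ has an open $\Par$-orbit, which must meet $\mc U$. Such a point therefore belongs to $\mc U$. This proves part 2).

\vskip 5pt
For part 4), let $k=1$. At a point $(x,A)\in E^\sharp$, we have $V_1=\bb Rx$. By (J1), the operator induced by $A$ on $T_x/\bb Rx\cong V_{1/2}$ is $\eta$ plus a scalar. The traceless part of this operator changes only by conjugation under $\Par$. So $\eta^2=-Q$ on $V_{1/2}$ at every point of $\mc O_\xi^\sharp$.

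Write $x=rp$ with $p$ a primitive idempotent, and $\pi=sp+w$ with $w\in V_{1/2}$. Eq. (\ref{zeta}) gives $\zeta=Qp/r$. Hence
$$\sum_\alpha\mc L_{u_\alpha}^2=r^2\bigl(s^2+\tfrac14|w|^2\bigr),\qquad \mc L_e=rs,\qquad \mc X_e\mc Y_e=r^2\bigl(s^2+\tfrac12|w|^2\bigr)+Q,$$
and Eq. (\ref{primary}) follows.

Now let $\xi\neq0$. Then $Q>0$, because $\frk g$ acts faithfully on $V_{1/2}$ by (J2). A point $\lambda\in\Omega\setminus\mc U$ has the form $A+Y_z$. By Eq. (\ref{actx}), $-tAu+t^2U_uz$ is semi-positive for all $u\in V$ and all real $t$, so $A=0$ and $B(\lambda,\lambda)=0$. But on $\Omega$ we have $B(\lambda,\lambda)=B(\xi,\xi)+2Q>0$. Hence $\mc U=\Omega$. Finally, $X_c+QY_c$ is elliptic in the copy of $\frk{sl}(2,\bb R)$ spanned by $X_c$, $L_c$, $Y_c$, and it commutes with the elliptic element $\xi$. So $\Omega$ is elliptic. \qed

\begin{rmk}
The hypothesis $k<\rho$ cannot be dropped from parts 2) and 3). For $V=\bb R$ and $q<0$, the image of $J$ is only half of a one-sheeted hyperboloid. For $\rho\ge2$ and $q\notin\bb Re$, a neighborhood of $X_e+Y_q$ in its orbit carries a realization lying over $\mc C_\rho$, although $(0,q)$ is not a magnetic pair.
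\end{rmk}

\subsection{The light cone}
Let us recover the theorem of Ref. \cite{meng12}. Take $V=\Gamma(n)$ and $k=1$, so that $\co=\frk{so}(2,n+1)$. Write $x=\frac12(r,\vec r)$ with $\vec r\in\bb R^n_*:=\bb R^n\setminus\{0\}$ and $r=|\vec r|$. Then $G=\mr{SO}(n-1)$ and $P=\mr{SO}(n)\times\bb R_+$. Modulo $\frk n$, we have $L_c\equiv L_e$ and $L_w\equiv2[L_w,L_c]$ for $w\in V_{1/2}$, and the latter derivation is orthogonal to $\frk g$. So our connection is the generalized Dirac monopole. For odd $n$, the first line of the table in Proposition \ref{list} is Meng's magnetic cone, and $Q$ is his function $Q$.

Let $e_i$ be the standard basis of $\bb R^n$, and let $\pi_i$ be the components of the kinetic momentum in the coordinates $\vec r$. The vector field $L_{e_i}$ moves $\vec r$ with velocity $re_i$. From this and Eq. (\ref{primary}),
$$\mc Y_e=r,\qquad \mc L_{e_i}=r\pi_i,\qquad \mc X_e=r\sum_i\pi_i^2+\frac Qr.$$
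These are the functions that generate the realization in Ref. \cite{meng12}. Eq. (\ref{primary}) is its primary quadratic relation, from which the other quadratic relations are obtained there by taking Poisson brackets.

Part 3) of Theorem \ref{main} supplies the converse. Any Poisson realization of $\frk{so}(2,n+1)$ in which $(\mc Y_e,\mc Y_{e_1},\dots,\mc Y_{e_n})$ takes values in the future light cone is a pullback of Meng's realization if $n$ is odd, and of the unmagnetized realization on $T^*\bb R^n_*$ if $n$ is even.

\section{Magnetized Kepler problems over all Kepler cones}
We now insert the realizations of Theorem \ref{main} into the universal hamiltonian $(\frac12\mc X_e-1)/\mc Y_e$ and the universal Lenz vector of Ref. \cite{meng10}. With $r=\tr x$, each magnetic pair gives a Kepler problem on $\mc O_\xi^\sharp$ whose hamiltonian is
\begin{equation}\label{hamiltonian}
\fbox{$\displaystyle H=\frac{\ip x{\pi^2}+\tr\zeta}{2r}-\frac1r$}.
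\end{equation}
Its angular momentum and its Lenz vector are
\begin{equation}
\fbox{$\mc L_{u,v}=\ip{[L_u,L_v]x}\pi-\tfrac12\ip{\eta u}v$},\qquad \fbox{$\mc A_u=\tfrac12\mc X_u-H\,\mc Y_u$}.
\end{equation}

\begin{Prop}
The functions $\mc L_{u,v}$ and $\mc A_u$ are conserved. The system is super integrable, i.e., it has $\dim\mc O_\xi^\sharp-1$ functionally independent conserved quantities. Every motion of negative energy which exists for all time is periodic.
\end{Prop}
\begin{proof}
For any function $f$, the time derivative $f'=\{f,H\}$ satisfies
$$rf'=\tfrac12\{f,\mc X_e\}-H\{f,\mc Y_e\}.$$
Put $\mc B_u=\frac12\mc X_u+H\mc Y_u$. The commutation relations (\ref{bracket}) give
\begin{equation}\label{motion}
\mc L_{u,v}'=\mc A_u'=0,\qquad r\mc L_u'=\mc B_u,\qquad r\mc B_u'=2H\mc L_u.
\end{equation}
Where $H\ne0$, the functions $H$, $\mc L_{u,v}$, $\mc A_u$, $\mc B_u$, $\mc L_u$ determine the embedding $J$. So for $H<0$, the motion is periodic in the time $\tau=\int dt/r$. In particular $r$ is bounded, so $\tau$ is unbounded if $t$ is. This proves the last assertion.

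By Eq. (\ref{motion}), the functions
$$\mc B_e\mc B_u-2H\mc L_e\mc L_u,\qquad \mc B_e\mc L_u-\mc L_e\mc B_u$$
are conserved as well. One of them is $\Delta=\mc B_e^2-2H\mc L_e^2$. At the point $(x,\pi,\eta)=(sc,0,\xi)$ we have $\zeta=q/s$, so $H\Delta\neq0$ there for large $s$. By analyticity, $H\Delta\ne0$ on a dense open set.

At a point of this set, consider the common kernel of the differentials of $H$ and of all the conserved quantities above. A vector in it which kills $\mc B_e$ and $\mc L_e$ kills all $\mc B_u$ and $\mc L_u$, because $\Delta\neq0$. Such a vector is therefore zero. On the kernel, $d\mc B_e$ and $d\mc L_e$ satisfy the nontrivial linear relation $d\Delta=0$. Hence the kernel has dimension at most one. It contains the hamiltonian vector field, which is nonzero by Eq. (\ref{motion}), so its dimension is exactly one.
\end{proof}

For $V=\mr H_3(\bb O)$, the dynamical symmetry algebra is $\frk e_{7(-25)}$. Theorem \ref{main} and Proposition \ref{list} confirm at the classical level the statement of Ref. \cite{meng09} that the problem on $\mc C_1$ cannot be magnetized. The problems on the other two cones can. Over $\mc C_2$ there is a one-parameter family of magnetic leaves of dimension $66$. Over $\mc C_3$ there is a one-parameter family of dimension $84$, and a two-parameter family whose generic member has dimension $96$.

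\end{document}
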